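\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\newcommand\ol{\overline}
\newcommand\ot{\otimes}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\homr{\underline{\operatorname{hom}}_r}
\newcommand\homl{\underline{\operatorname{hom}}_\ell}
\newcommand\ev{\operatorname{ev}}
\newcommand\db{\operatorname{db}}
\newcommand\tp{\operatorname{top}}
\newcommand\fmod{\operatorname{mod}}
\newcommand\LMod[1]{{}_{#1}\mathfrak M}
\newcommand\C{\mathcal C}
\newcommand\D{\mathcal D}
\newcommand\E{\mathcal E}
\newcommand\M{\mathcal M}
\newcommand\N{\mathcal N}
\newcommand\CTR{\mathcal Z}
\newcommand\WLC{\mathcal W_\ell}
\newcommand\bi[2]{{}_{#1}\mathcal E_{#2}}
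\newcommand\fa{\mathfrak a}
\newcommand\fm{\mathfrak m}

\begin{document}
\title[Finite Hopf algebroids]{Finite Hopf algebroids are built from finite tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16T05, 18M05, 18M20}
\keywords{bialgebroid, Hopf algebroid, Drinfeld double, finite tensor category}
\begin{abstract}
Let $R$ be an affine right noetherian algebra over an algebraically closed field, and let $H$ be a $\times_R$-Hopf algebra satisfying the one finiteness condition needed to define its dual $H^\vee$ and its double $D(H)$. We prove a Wedderburn theorem: if $R$ is a simple $D(H)$-module, then $R$ is finite-dimensional, and $H$ is determined by a finite tensor category and two arbitrary nonzero algebras in it, up to Morita equivalence of the base. All such data occur.

In this case $H$, $H^\vee$ and $D(H)$ are automatically finite and Hopf on both sides, and a Nichols--Zoeller theorem holds. A general finite-dimensional $H$ has a filtration whose steps are square-zero extensions or are governed by categories of the same kind.
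\end{abstract}
\maketitle

\section{Introduction}

A bialgebroid, or $\times_R$-bialgebra \cite{Tak}, is a bialgebra over a noncommutative base $R$; see \cite{Boh} for a survey. Schauenburg \cite{Sch00} defined $\times_R$-Hopf algebras, and constructed the dual and the Drinfeld double of those that are finitely generated projective over $R$ on one side. In \cite{Sch17} he showed that the dual is anti-Hopf, and that dual and double are Hopf if the Hopf condition and the finiteness condition are both imposed on the other side as well.

For an ordinary finite-dimensional Hopf algebra the extra hypotheses are automatic by the Larson--Sweedler theorem \cite{LS}, which is the first step in a detailed structure theory. Two questions suggest themselves:
\begin{itemize}
\item What is the structure of a finite Hopf algebroid whose base is not assumed to be semisimple, or even finite-dimensional?
\item Do the theorems of Larson--Sweedler and Nichols--Zoeller \cite{NZ} hold for it?
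\end{itemize}
Any answer has to accommodate Hopf algebras, but also $R\ot R^{\mathrm{op}}$ and $\End(R)$ for an arbitrary finite-dimensional algebra $R$. In particular the module category need not be rigid, and the Hopf algebroid need not be self-injective.

We answer both questions for the Hopf algebroids that play the part of simple rings. These are the ones whose base is a simple module over the double, and we call them \emph{minimal}. For an affine right noetherian base over an algebraically closed field, we show that the finite-dimensional modules over a minimal $H$, its base, its dual and its double form the categories
\[ \bi AA,\qquad \bi AB,\qquad \bi BB,\qquad \CTR(\E), \]
where $\E$ is a finite tensor category and $A,B$ are nonzero algebras in $\E$. Every such triple occurs. Analogs of both classical theorems follow. For a general finite-dimensional $H$, we describe the steps in a composition series of the $D(H)$-module $R$.

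That every finite tensor category comes from a Hopf algebroid is due to Brugui\`eres, Lack and Virelizier \cite{BLV}; our result goes in the opposite direction. The closest work we know is that of D\'ecoppet and Stroi\'nski \cite{DS}. They consider finite monoidal categories whose projective objects have duals on \emph{both} sides, and study which of them are Morita equivalent to finite tensor categories. Here finite dimensionality and the duals on the second side are conclusions, and nothing is assumed of the center except that its unit is simple. The Larson--Sweedler theorem for Hopf monads in \cite{CHR} requires a rigid base category, which the category of $R$-bimodules is not in general.

The growth argument in Lemma~\ref{lem:growth} adapts an idea of Skryabin \cite{Sk} and of Kildetoft, Mackaay, Mazorchuk and Zimmermann \cite{KMMZ}. It was also used by Coulembier, Stroi\'nski and Zorman \cite{CSZ} to prove that simple algebras in finite tensor categories are exact.

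We do not decide whether \emph{every} finite-dimensional left finite Hopf algebroid is anti-Hopf. We prove this for the minimal ones and show that it passes through nilpotent extensions. The extensions by idempotent ideals in Theorem~\ref{thm:steps}(b) are the remaining obstacle.

\section{The structure of finite Hopf algebroids}

This section contains the results on Hopf algebroids. Their categorical core is proved in Section~\ref{sec:cat}, which does not depend on the theorems stated here.

Throughout, $k$ is an algebraically closed field and $R\neq0$ is a $k$-algebra. We use the conventions of \cite{Sch17}. Put $\ol R=R^{\mathrm{op}}$ and $R^e=R\ot_k\ol R$, and regard $R^e$-modules as $R$-bimodules. A $\times_R$-bialgebra is an $R^e$-ring $H$ with a monoidal structure on $\LMod H$ for which $\LMod H\to\LMod{R^e}$ is strict monoidal. It is \emph{Hopf} if this functor preserves right inner hom-functors, and \emph{anti-Hopf} if it preserves left ones. It is \emph{left finite} if it is finitely generated projective as a left $\ol R$-module, and \emph{right finite} if it is so as a left $R$-module. We call $H$ \emph{two-sided} if it has all four properties. We write $\fmod H$ for the category of finite-dimensional left modules.

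\begin{Lem}\label{lem:dict}
A $\times_R$-bialgebra $H$ is left finite and Hopf if and only if the regular module has a left dual in $\LMod H$. In that case every $H$-module that is finitely generated projective over $\ol R$ has a left dual. The same holds with right finite, anti-Hopf, right dual and $R$.
\end{Lem}
\begin{proof}
If $H$ is Hopf and $X$ is finitely generated projective over $\ol R$, then $Y\ot\homr(X,R)\to\homr(X,Y)$ is bijective for all $Y$, as one sees on the underlying bimodules. So $X$ has a left dual.

Conversely, a left dual of $H$ is preserved by the underlying functor. Hence $H$ is left finite and $\homr(H,-)$ is preserved. Every module is a cokernel of a map of free modules, and inner hom-functors turn colimits in the first variable into limits. So all right inner hom-functors are preserved. For the last assertion, reverse the tensor product.
\end{proof}

From now on $H$ is a left finite $\times_R$-Hopf algebra. Its dual $H^\vee$ and double $D(H)$ are the $\times_R$-bialgebras constructed in \cite{Sch00}; they are finite-dimensional if $H$ is. As in \cite{Sch17}, we use them through the monoidal equivalences
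\begin{equation}\label{eq:centers}
\LMod{H^\vee}\simeq\WLC(\LMod H\to\LMod{R^e}),\qquad
\LMod{D(H)}\simeq\WLC(\LMod H),
\end{equation}
which commute with the underlying functors. The objects on the right are bimodules, respectively $H$-modules, $X$ with a half-braiding $X\ot V\to V\ot X$, natural in $V\in\LMod H$. The half-braiding need not be invertible. It is invertible whenever $V$ has a right dual \cite[Section 3.1]{Sch17}, and hence for all $V$ if $H$ is two-sided.

An $H$-submodule $N\subseteq R$ is a two-sided ideal. We call it \emph{normal} if $NX\subseteq XN$ for all $H$-modules $X$. By Lemma~\ref{lem:normal}(1), the normal ideals are exactly the $D(H)$-submodules of $R$. We call $H$ \emph{minimal} if $0$ and $R$ are the only normal ideals.

\begin{Prop}\label{prop:PI}
If $R$ is right noetherian, then it satisfies a polynomial identity. If it is also affine, then every maximal normal ideal has finite codimension.
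\end{Prop}
\begin{proof}
The image of $R^e$ in $\End_k(R)$ is contained in the image of $H$, so it is a finitely generated left $\ol R$-module. Thus there are $a_1,\dots,a_n\in R$ such that, for each $a\in R$, there are $b_i\in R$ with
\[ ax=\sum_i a_ixb_i\qquad\text{for all }x\in R. \]
This passes to every prime factor ring of $R$. In a prime ring, an identity $\sum c_jxd_j=0$ with the $c_j$ linearly independent over the extended centroid forces all $d_j$ to vanish \cite{Mar}. So the central closure of each prime factor is spanned by the $a_i$, and satisfies the standard identity of degree $n+1$. The prime radical of $R$ is nilpotent, so $R$ satisfies a polynomial identity.

Let $R$ be affine and $N$ a maximal normal ideal. Simple factors of affine PI algebras are finite-dimensional \cite[13.10.3]{MR}, so $N$ lies in a proper ideal $\mathfrak b$ of finite codimension. If $h_1,\dots,h_m$ generate $H$ over $\ol R$, then
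\[ \fa=\{r\in R\mid Hr\subseteq\mathfrak b\}
      =\{r\in R\mid h_ir\in\mathfrak b\text{ for all }i\} \]
is a proper $H$-submodule of finite codimension containing $N$. The module $H\ot_RR/\fa$ is finite-dimensional, so its left annihilator in $R$ has finite codimension. This annihilator contains $N$. By Lemma~\ref{lem:normal}(2) it is normal and contained in $\fa$, so it equals $N$.
\end{proof}

For algebras $A,B$ in a finite tensor category $\E$, we denote by $\bi AB$ the category of $A$-$B$-bimodules in $\E$. Here is the main result.

\begin{Thm}\label{thm:main}
Let $R$ be affine and right noetherian, and let $H$ be a left finite $\times_R$-Hopf algebra. The following are equivalent:
\begin{enumerate}
\item $H$ is minimal.
\item $R$ is finite-dimensional, and there are a finite tensor category $\E$, nonzero algebras $A,B$ in $\E$, a monoidal equivalence $\fmod H\simeq\bi AA$, and a compatible equivalence of module categories $\fmod R\simeq\bi AB$.
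\item $R$ is finite-dimensional, and $\fmod D(H)$ is a finite tensor category.
\end{enumerate}
In this case the data can be chosen so that, as monoidal categories,
\[ \fmod H^\vee\simeq(\bi BB)^{\mathrm{rev}},\qquad \fmod D(H)\simeq\CTR(\E), \]
and $H$, $H^\vee$ and $D(H)$ are all two-sided.

Every triple $(\E,A,B)$ as in \textup{(2)} arises in this way, over any finite-dimensional algebra $R$ with $\fmod R\simeq\bi AB$.
\end{Thm}
\begin{proof}
Assume (1). Then $R$ and $H$ are finite-dimensional by Proposition~\ref{prop:PI}. By Lemma~\ref{lem:dict}, $\fmod H$ is a minimal left pretensor category in the sense of Section~\ref{sec:prelim}. It acts on $\fmod R$, and Corollary~\ref{cor:morita} gives (2). By Lemmas~\ref{lem:bimod} and~\ref{lem:dict}, $H$ is two-sided.

The half-braidings in \eqref{eq:centers} are therefore invertible. So $\fmod H^\vee$ is the category of right exact $\fmod H$-module endofunctors of $\fmod R$, and $\fmod D(H)$ is the center of $\fmod H$. Corollary~\ref{cor:morita} identifies these with $(\bi BB)^{\mathrm{rev}}$ and $\CTR(\E)$, which gives (3). Projective objects in both categories have duals on both sides, so $H^\vee$ and $D(H)$ are two-sided.

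Condition (2) implies (1) by Lemma~\ref{lem:bimod}. Condition (3) implies (1) because the unit of a tensor category is simple.

Finally, let $\E$, $A$, $B$ and $R$ be given. The action of $\bi AA$ on $\bi AB$ is a monoidal functor $\bi AA\to\fmod R^e$. Let $\Pi$ be a projective generator of $\E$. A bimodule $W$ sends the projective generator $A\ot\Pi\ot B$ to $W\ot\Pi\ot B$, so the functor is exact and faithful. It is therefore equivalent to restriction along a homomorphism $R^e\to H$ of finite-dimensional algebras. Transporting the monoidal structure and extending it to all modules makes $H$ a $\times_R$-bialgebra. It is two-sided and minimal by Lemmas~\ref{lem:bimod} and~\ref{lem:dict}.
\end{proof}

In particular, if $R$ is simple as an $H$-module, then $\fmod H$ is itself a finite tensor category. This is the case $J=0$ of Proposition~\ref{prop:main}.

Next is the analog of the Nichols--Zoeller theorem. As for tensor categories \cite{EO}, the conclusion is projectivity.

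\begin{Thm}\label{thm:NZ}
Let $R$ be affine and right noetherian, and let $K\subseteq H$ be an inclusion of left finite $\times_R$-Hopf algebras. Assume that $K$ is minimal, and that $H/K$ is projective as a left $R$-module and as a left $\ol R$-module. Then $H$ is minimal, and it is projective as a left $K$-module.
\end{Thm}
\begin{proof}
By Theorem~\ref{thm:main}, $R$ is finite-dimensional and $K$ is two-sided. The sequence of $K$-modules
\[ 0\to K\to H\to H/K\to0 \]
splits over $R$ and over $\ol R$. Its terms have left and right duals in $\fmod K$ by Lemma~\ref{lem:dict}. If $N$ is normal for $H$, then $NK\subseteq K\cap HN=KN$, the products being those of the underlying bimodules. So $N$ is normal for $K$, and $H$ is minimal.

Let $\fm$ be a maximal $K$-submodule of $R$, and let $\M_\fm$ be the category of $X\in\fmod K$ with $X\fm=0$. The category $\fmod H$ acts on it by restriction. We check the hypotheses of Lemma~\ref{lem:growth} for this action, with $P=H$.

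The functors $H\ot-$ and $H/K\ot-$ have exact right adjoints on $\M_\fm$, so they preserve projectives. Hence $K\ot\Pi\to H\ot\Pi$ is a split monomorphism for every projective $\Pi\in\M_\fm$, and it induces a monomorphism on tops. Let $f$ be a nonzero morphism between projectives. By Lemma~\ref{lem:max}, every simple object occurs in the image of $\tp(K\ot f)$, and hence in the image of $\tp(H\ot f)$.

By Lemma~\ref{lem:growth}, the exact functor $H\ot-$ takes projective values on each $\M_\fm$. The last assertion of Proposition~\ref{prop:main} now shows that $H$ is projective in $\fmod K$.
\end{proof}

We turn to Hopf algebroids that need not be minimal.

\begin{Thm}\label{thm:steps}
Let $R$ be finite-dimensional, let $H$ be a left finite $\times_R$-Hopf algebra, and let $0=N_0\subset\dots\subset N_r=R$ be a composition series of the $D(H)$-module $R$. For $i<r$, the category $\C_i$ of all $X\in\fmod H$ with $XN_i=0$ is monoidal with unit $R/N_i$, and its projective objects have left duals. For each $i\geq1$, one of the following holds.
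\begin{enumerate}
\item[(a)] $N_i^2\subseteq N_{i-1}$. If the projective objects of $\C_i$ have right duals, then so do those of $\C_{i-1}$.
\item[(b)] $N_i^2+N_{i-1}=N_i$. The Serre quotient of $\C_{i-1}$ by the objects $X$ with $N_iX=0$ inherits a monoidal structure. It is monoidally equivalent to $\bi AA$ for a finite tensor category $\E$ and a nonzero algebra $A$ in $\E$.
\end{enumerate}
\end{Thm}
\begin{proof}
By Lemma~\ref{lem:normal}(3), $\C_{i-1}$ is a left pretensor category, and $N_i/N_{i-1}$ is a minimal nonzero normal ideal of it. The square of this ideal is normal, so the ideal has square zero or is idempotent. In the first case apply Proposition~\ref{prop:nil}. In the second apply Proposition~\ref{prop:corner} and Corollary~\ref{cor:morita}.
\end{proof}

\begin{Cor}
Let $R$ be finite-dimensional and let $H$ be a left finite $\times_R$-Hopf algebra. If the radical of the $D(H)$-module $R$ is a nilpotent ideal, then $H$ is two-sided, and $H^\vee$ and $D(H)$ are Hopf and anti-Hopf.
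\end{Cor}
\begin{proof}
The radical $N$ is a finite intersection of maximal normal ideals, which are pairwise comaximal. By the Chinese remainder theorem, the modules with $XN=0$ form a finite product of minimal left pretensor categories. Its projective objects have right duals by Corollary~\ref{cor:morita} and Lemma~\ref{lem:bimod}. So $H$ is two-sided by Proposition~\ref{prop:nil}. The assertion on $H^\vee$ and $D(H)$ is then \cite[Theorems 2.1--2.3]{Sch17}.
\end{proof}

\section{Categories with left rigid projectives}\label{sec:cat}

We now prove the categorical statements used above. The main point is to recover a rigid category from one in which only the projective objects have duals, and only on one side.

\subsection{Categorical preliminaries}\label{sec:prelim}

The unit object is $I$. A left dual $X^*$ comes with morphisms $\ev\colon X^*\ot X\to I$ and $\db\colon I\to X\ot X^*$. The functors $\homr(X,-)$ and $\homl(X,-)$ are right adjoint to $-\ot X$ and $X\ot-$. An object $X$ has a left dual if and only if $Y\ot\homr(X,I)\to\homr(X,Y)$ is invertible for all $Y$, and symmetrically for right duals.

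A $k$-linear category is \emph{finite} if it is equivalent to $\fmod\Lambda$ for a finite-dimensional algebra $\Lambda$. Right exact functors between finite categories have right adjoints, and left exact ones have left adjoints. We write $\tp X$ for the largest semisimple quotient of $X$.

Modifying the terminology of \cite{DS}, we call $\C$ a \emph{left pretensor category} if it is a nonzero finite category with a bilinear monoidal structure, right exact in each variable, in which every projective object has a left dual. Module categories are finite, with an action that is right exact in each variable. Module functors are right exact unless stated otherwise. The letter $P$ denotes a projective generator of $\C$.

We use the following facts freely. Let $Q\in\C$ be projective.
\begin{itemize}
\item On any left module category, $Q^*\ot-$ is left adjoint to $Q\ot-$. So $Q\ot-$ is exact, and $Q^*\ot-$ preserves projectives.
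\item On $\C$, the functor $-\ot Q$ has the exact right adjoint $-\ot Q^*$. So tensor products of projectives are projective.
\item The exact functor $P\ot-$ is faithful, because $I$ is a quotient of a direct sum of copies of $P$.
\item If $T^r$ is right adjoint to a module functor $T$, then the canonical morphism
\begin{equation}\label{eq:proj}
Z\ot T^r(Y)\to T^r(Z\ot Y)
\end{equation}
is invertible whenever $Z$ has a left dual. Indeed, both sides represent the functor $X\mapsto\Hom(Z^*\ot TX,Y)$.
\end{itemize}

For finite multitensor and tensor categories we refer to \cite{EGNO}. We need the following results on a finite multitensor category $\E$. Every right $\E$-module category is equivalent to the category ${}_A\E$ of left modules over an algebra $A$ in $\E$, and its module endofunctors form the category $\bi AA$ \cite[Sections 7.10, 7.11]{EGNO}. In \cite{EGNO} actions are assumed exact in the variable from $\E$. This is automatic here: for a left action, the isomorphism $\Hom(X,E\ot Y)\cong\Hom(E^*\ot X,Y)$ shows that right exactness in $E$ implies left exactness. If $\E$ is indecomposable, then it is equivalent to the category of bimodules over an algebra in a finite tensor category, namely in one of its diagonal components, and the two have equivalent centers \cite[Sections 7.12, 7.16]{EGNO}.

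An \emph{ideal} of $\C$ is a subobject $N\subseteq I$. We write $NX$ and $XN$ for the images of $N\ot X$ and $X\ot N$ in $X$, so that $X\ot I/N=X/XN$. The ideal $N$ is \emph{normal} if $NP\subseteq PN$, or equivalently if $NX\subseteq XN$ for all $X$. The category $\C$ is \emph{minimal} if $0$ and $I$ are its only normal ideals.

For an ideal $\fa$, let
\[ \M_\fa=\{X\in\C\mid X\fa=0\}. \]
This is a left module subcategory of $\C$, closed under subquotients. Its projective objects are the objects $\ol Q=Q/Q\fa$ with $Q$ projective in $\C$. If $Q$ is indecomposable, then $\ol Q$ is the projective cover of $\tp Q$ in $\M_\fa$ when $\tp Q\in\M_\fa$, and is zero otherwise.

\begin{Lem}\label{lem:normal}
Let $\C$ be a left pretensor category.
\begin{enumerate}
\item An ideal $N$ is normal if and only if it has a half-braiding for which $N\to I$ is a morphism in $\WLC(\C)$.
\item Let $\fa$ be an ideal and $\ol P=P/P\fa$. The left annihilator
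\[ N=\ker\bigl(I\to\homr(\ol P,\ol P)\bigr) \]
of $\ol P$ is normal and contained in $\fa$. For projective $Q$, the object $Q/QN$ embeds in $\homr(\ol P,Q\ot\ol P)$.
\item If $N\neq I$ is normal, then $\M_N$ is a left pretensor category with unit $I/N$. Its normal ideals correspond to the normal ideals of $\C$ containing $N$.
\end{enumerate}
Parts \textup{(1)} and \textup{(2)} also hold for $\C=\LMod H$ and $P=H$, where $H$ is any left finite $\times_R$-Hopf algebra and projectives are taken to be finitely generated.
\end{Lem}
\begin{proof}
(1) A half-braiding as stated gives $NX\subseteq XN$. Conversely, let $N$ be normal. For projective $Q$ we have $Q\ot N\cong QN$, so there is a unique morphism $N\ot Q\to Q\ot N$ over $Q$. It is natural in $Q$, and extends to all objects by taking colimits. It suffices to check multiplicativity on projectives, where it follows from uniqueness. On $I$ we obtain a morphism $N\to N$ over $I$, which is the identity.

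(2) The embedding follows from exactness of $Q\ot-$ and \eqref{eq:proj}. Every object of $\M_\fa$ is a quotient of a sum of copies of $\ol P$, so it is annihilated by $N$ on the left. For $I/\fa$ this says $N\subseteq\fa$. By adjunction, $NY=0$ implies $N\homr(\ol P,Y)=0$. Taking $Y=P\ot\ol P$ gives $N(P/PN)=0$, so $N$ is normal.

(3) The objects of $\M_N$ are annihilated by $N$ on both sides, so $I/N$ is a unit. Let $Q$ be projective. The morphism $Q^*\ot N\to I/N\ot Q^*$ is adjoint to
\[ Q^*\ot N\ot Q\to Q^*\ot Q\to I/N, \]
which vanishes because $NQ\subseteq QN$. So $I/N\ot Q^*$ lies in $\M_N$. The morphisms induced by $\ev$ and $\db$ make it a left dual of $\ol Q$ there. Finally, for $N'\supseteq N$ the inclusion $N'\ol P\subseteq\ol PN'$ is equivalent to $N'P\subseteq PN'$.
\end{proof}

\begin{Lem}\label{lem:bimod}
Let $A\neq0$ be an algebra in a finite tensor category $\E$. Then $\bi AA$ is a minimal left pretensor category, and its projective objects have right duals as well.
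\end{Lem}
\begin{proof}
Let $\Pi$ be a projective generator of $\E$. The projective generator $A\ot\Pi\ot A$ acts on ${}_A\E$ by $Z\mapsto A\ot\Pi\ot Z$. This functor is exact and preserves projectives, so it has two right exact adjoints. They are module functors because $\E$ is rigid, and they give the two duals.

If $N$ is normal, then $N\ot\Pi\ot A\subseteq A\ot\Pi\ot N$. Thus $N\ot\Pi\ot A/N=0$, so $N=0$ or $N=A$.
\end{proof}

\subsection{Projectivity from growth}

In this subsection and the next, $\C$ is a minimal left pretensor category.

\begin{Lem}\label{lem:growth}
Let $\M\neq0$ be a left $\C$-module category with the following properties.
\begin{enumerate}
\item[(i)] The functor $P\ot-$ preserves projective objects of $\M$.
\item[(ii)] If $f$ is a nonzero morphism between projective objects of $\M$, then every simple object of $\M$ occurs in the image of $\tp(P\ot f)$.
\end{enumerate}
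Then $Q\ot X$ is projective for every projective $Q\in\C$ and every $X\in\M$.
\end{Lem}
\begin{proof}
Applying (ii) to identity morphisms shows that the matrix of $P\ot-$ on the indecomposable projectives of $\M$ has strictly positive entries. By the Perron--Frobenius theorem there are $\lambda>0$ and an additive function $\mu$ on projectives, positive on nonzero ones, with
\begin{equation}\label{eq:mu}
\mu(P\ot\Pi)=\lambda\mu(\Pi).
\end{equation}
Let $t(X)$ be the value of $\mu$ on the projective cover of $X$, and put
\[ \delta(X)=\lambda t(X)-t(P\ot X). \]
The function $\delta$ is additive on direct sums. Let $\Pi_1\xrightarrow f\Pi_0\to X$ be a minimal projective presentation. Then $P\ot\Pi_0\to P\ot X$ is an epimorphism from a projective, so $\delta(X)\geq0$. If $X$ is not projective, then $f\neq0$. By (ii) this epimorphism is then not a projective cover, so $\delta(X)>0$.

Telescoping gives
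\begin{equation}\label{eq:sum}
\sum_{n\geq1}\lambda^{-n-1}\delta(P^{\ot n}\ot X)\leq t(X).
\end{equation}
Write $P^{\ot n}=\bigoplus_iP_i^{\oplus m_i(n)}$, where $P_i$ runs through the finitely many indecomposable projectives of $\C$. For a nonzero projective $\Pi\in\M$ we have
\[ \sum_im_i(n)\mu(P_i\ot\Pi)=\lambda^n\mu(\Pi). \]
So $\sum_n\lambda^{-n}m_i(n)$ diverges for some $i$. For this $i$, \eqref{eq:sum} forces $\delta(P_i\ot X)=0$ for all $X$.

Let $\mathcal I$ be the class of projective $Q\in\C$ for which $Q\ot X$ is projective for all $X\in\M$. We have just found a nonzero member. The class is closed under direct sums and summands. If $Q\in\mathcal I$ and $Q'$ is projective, then $Q\ot Q'$ and $Q^*\ot Q$ belong to $\mathcal I$.

Let $N$ be the sum of the images of all morphisms from members of $\mathcal I$ to $I$. It is the image of a single $Q_1\in\mathcal I$. For $Q\in\mathcal I$, the morphism $Q\ot\ev\colon Q\ot Q^*\ot Q\to Q$ is a split epimorphism, so $Q=QN$. In particular $N\neq0$. Since $NP$ is a quotient of $Q_1\ot P\in\mathcal I$, we get
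\[ NP=(NP)N\subseteq PN. \]
Thus $N$ is normal, and $N=I$ by minimality. Every projective $Q$ is now a quotient, hence a summand, of $Q_1\ot Q\in\mathcal I$.
\end{proof}

\begin{Lem}\label{lem:max}
If $\fm$ is a maximal ideal, then $\M_\fm$ satisfies the hypotheses of Lemma~\ref{lem:growth}.
\end{Lem}
\begin{proof}
Property (i) holds because $P\ot\ol Q=\ol{P\ot Q}$. For (ii), put $S=I/\fm$, and let $f\colon\Pi\to Q\ot S$ be a nonzero morphism between projectives of $\M_\fm$. Its adjoint
\[ (\ev\ot S)(Q^*\ot f)\colon Q^*\ot\Pi\to S \]
is nonzero, hence an epimorphism. Choose an epimorphism $Q_1\to Q^*$ from a projective. We obtain an epimorphism $Q_1\ot\Pi\to S$ that factors through $Q_1\ot f$.

Tensoring with $P$ gives an epimorphism onto $\ol P$ that factors through $P\ot Q_1\ot f$. So every simple object of $\M_\fm$ occurs in the image of $\tp(P\ot Q_1\ot f)$. Since $P\ot Q_1$ is a summand of a direct sum of copies of $P$, (ii) follows.
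\end{proof}

Let $J$ be the intersection of the maximal ideals of $\C$.

\begin{Prop}\label{prop:rad}
The ideal $J$ is nilpotent. If $Q\in\C$ is projective and $X\in\M_J$, then $Q\ot X$ is projective in $\M_J$.
\end{Prop}
\begin{proof}
Write $I/J=\bigoplus_jI/\fm_j$ with maximal ideals $\fm_j$. Every $X\in\M_J$ is the direct sum of the objects $X\ot I/\fm_j\in\M_{\fm_j}$. The projectives $Q\ot I/\fm_j$ of $\M_{\fm_j}$ are summands of $Q\ot I/J$, so they are projective in $\M_J$. The second assertion thus follows from the two lemmas.

For the first, fix a maximal ideal $\fm$, write $\ol Q=Q/Q\fm$, and take $\mu$ and $\lambda$ as in \eqref{eq:mu} for $\M_\fm$. For projective $Q\in\C$ put
\[ d(Q)=\mu(Q\ot\ol P). \]
By Lemma~\ref{lem:normal}(2) and minimality, $Q$ embeds in $\homr(\ol P,Q\ot\ol P)$. So $d(Q)>0$ for $Q\neq0$. Let $c$ be the least value of $d(Q)/\mu(\ol Q)$ on indecomposable projectives with $\ol Q\neq0$, attained at $Q'$, say. The additive function
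\[ e(Q)=d(Q)-c\mu(\ol Q) \]
is nonnegative, vanishes on $Q'$, and satisfies $e(P\ot Q)=\lambda e(Q)$.

Let $Q_\fm$ be the projective cover of $I/\fm$ in $\C$. Since $\ol{Q_\fm}$ is a summand of $P\ot\ol{Q'}$, the object $Q_\fm$ is a summand of $P\ot Q'$. So $e(Q_\fm)=0$, and then $e(P\ot Q_\fm)=0$. Every indecomposable summand $Q$ of $P\ot Q_\fm$ therefore has $c\mu(\ol Q)=d(Q)>0$. It follows that $\tp(P\ot Q_\fm)$ lies in $\M_\fm$.

The projective cover of $I$ is a direct sum of objects $Q_\fm$ for various $\fm$. So $P$ is a quotient of a direct sum of objects $P\ot Q_\fm$. Hence $LJ=0$ for every simple object $L$ of $\C$. As $I$ has finite length, $J$ is nilpotent.
\end{proof}

\subsection{Minimal categories are bimodule categories}

Put
\[ S=I/J,\qquad \M=\M_J,\qquad \E=\{X\in\C\mid JX=0=XJ\}. \]
The category $\E$ is finite and monoidal with unit $S$, and it acts on $\M$ from the right. For a left $\C$-module category $\N$, let $\N_0$ be the full subcategory of objects $Z$ for which $Z\to S\ot Z$ is invertible. It is a left $\E$-module category, and $\M_0=\E$.

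\begin{Lem}\label{lem:reldual}
For each $X\in\M$ there is an object $X^\dagger\in\C$ with $JX^\dagger=0$, together with morphisms $\ev\colon X^\dagger\ot X\to S$ and $\db\colon I\to X\ot X^\dagger$ satisfying the triangle identities. We have $\homr(X,Y)\cong Y\ot X^\dagger$ for $Y\in\M$. Moreover, $\E$ is a finite multitensor category.
\end{Lem}
\begin{proof}
By Proposition~\ref{prop:rad}, the exact faithful functor $P\ot-$ turns short exact sequences in $\M$ into split ones. So every additive functor from $\M$ to $\C$ that commutes with $P\ot-$ is exact. This applies to $-\ot E$ for $E\in\E$. By \eqref{eq:proj}, it also applies to the right adjoint $\homr(X,-)\colon\M\to\C$ of $-\ot X\colon\C\to\M$.

For the latter functor, both sides of \eqref{eq:proj} are now right exact in $Z$, so \eqref{eq:proj} is invertible for all $Z$. Put $X^\dagger=\homr(X,S)$. Then $\homr(X,Y)\cong Y\ot X^\dagger$ for $Y\in\M$, and taking $Y=S$ gives $JX^\dagger=0$. The counit and unit of this adjunction of module functors, evaluated at $S$ and $I$, are the required $\ev$ and $\db$.

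For $X\in\E$, the object $X^\dagger\ot S$ is a left dual of $X$ in $\E$. Thus $\E$ has left duals, and its tensor product is exact in both variables. That right duals then exist is known (compare \cite{SS}); we include the argument, with $(-)^*$ denoting left duals in $\E$.

Let $\Pi\in\E$ be projective and $Y\in\E$ injective. By adjunction, $\Pi\ot E$ is projective and $E\ot Y$ is injective for every $E\in\E$. Choose $Y\supseteq S$. The sequence
\[ 0\to\Pi\to\Pi\ot Y\to\Pi\ot Y/S\to0 \]
splits, so $\Pi$ is injective. By counting indecomposables, projectives and injectives coincide. Hence $E\ot\Pi$ is projective too, and $\Hom(E,\Pi^*)=\Hom(E\ot\Pi,S)$ is exact in $E$. So the fully faithful functor $(-)^*$ maps the indecomposable projectives injectively, and therefore bijectively, to the indecomposable injectives. It takes cokernels to kernels, so it is essentially surjective. Thus every object has a right dual.
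\end{proof}

For every left $\C$-module category $\N$ and every $X\in\M$, the lemma shows that $X^\dagger\ot-\colon\N\to\N_0$ is left adjoint to $X\ot-\colon\N_0\to\N$. For $\N=\M$ this is an adjunction of right $\E$-module functors. Consequently,
\begin{equation}\label{eq:functors}
\text{every $\E$-module functor $\M\to\E$ is isomorphic to some $X^\dagger\ot-$.}
\end{equation}
Indeed, its right adjoint commutes with the action because $\E$ is rigid, and so has the form $X\ot-$.

Let $\D$ be the category of $\E$-module endofunctors of $\M$. Choose an algebra $A\in\E$ with $\M\simeq{}_A\E$, so that $\D\simeq\bi AA$. A sequence in $\D$ is exact if and only if its values on projective objects of $\M$ are exact.

\begin{Prop}\label{prop:main}
The monoidal functor $\Phi\colon\C\to\D$ given by $\Phi Z=Z\ot-$ is an equivalence. An object $Z\in\C$ is projective if $Z\ot-$ is exact on $\M$ and takes projective values on each $\M_\fm$, for $\fm$ a maximal ideal.
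\end{Prop}
\begin{proof}
The functor $\Phi$ is right exact, so it has a right adjoint $\Phi^r$. Let $\eta$ be the unit. Call an object of $\C$ \emph{elementary} if it has the form $T=Y\ot X^\dagger$ with $X,Y\in\M$. For such $T$ and any $G\in\D$, the map
\begin{equation}\label{eq:elem}
\Hom_\D(G,\Phi T)\to\Hom(GX,Y),\qquad\alpha\mapsto(Y\ot\ev)\alpha_X,
\end{equation}
is bijective. Its inverse sends $\beta$ to the transformation
\[ G(V)\to G(X\ot X^\dagger\ot V)\cong GX\ot X^\dagger\ot V
   \xrightarrow{\beta\ot X^\dagger\ot V}T\ot V. \]
Taking $G=\Phi Z$ and comparing with $\Hom(Z,T)\cong\Hom(Z\ot X,Y)$, we see that $\Phi$ is bijective on $\Hom(Z,T)$. Hence $\eta_T$ is invertible, and so is the counit at $\Phi T$.

\emph{Every simple object $F$ of $\D$ is $\Phi T$ for an elementary $T$.} The quotient $\Phi S\circ F$ of $F$ is nonzero because $J$ is nilpotent. So it equals $F$, and $F$ takes values in $\E$. By \eqref{eq:functors}, $F\cong\Phi(S\ot X^\dagger)$ for some $X$.

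\emph{An exact functor $G\in\D$ with projective values is a projective object of $\D$.} It suffices to split every extension
\[ 0\to\Phi T\to G'\to G\to0 \]
with $T=Y\ot X^\dagger$ elementary. Evaluate the extension on a projective resolution of $X$. Since $G$ is exact, the homology sequence shows that
\[ 0\to T\ot X\to G'X\to GX\to0 \]
is exact. It splits because $GX$ is projective. So $Y\ot\ev\colon T\ot X\to Y$ extends to $G'X$, and \eqref{eq:elem} turns this into a retraction $G'\to\Phi T$.

By Proposition~\ref{prop:rad}, this applies to $G=\Phi P$. Since $\Hom(P,\Phi^r-)\cong\Hom_\D(\Phi P,-)$, the functor $\Phi^r$ is exact. The counit $\Phi\Phi^r\to\mathrm{Id}$ goes from a right exact functor to an exact one, and it is invertible on simple objects. By induction on length it is invertible. Hence $\Phi(\eta_Z)$ is invertible for every $Z$. The cokernel $V$ of $\eta_Z$ then satisfies $V\ot S=0$, so $V=0$ because $J$ is nilpotent.

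By Lemma~\ref{lem:normal}(2) for $\fa=J$ and minimality, $P$ embeds in the elementary object $\homr(\ol P,P\ot\ol P)$. So $\eta_P$ is also a monomorphism, and is invertible. Since $\Phi^r\Phi$ is right exact, $\eta$ is invertible. Thus $\Phi$ is an equivalence.

Finally, let $Z$ be as in the last assertion. As in the proof of Proposition~\ref{prop:rad}, $\Phi Z$ takes projective values on all of $\M$. So $\Phi Z$ is projective in $\D$, and $Z$ is projective in $\C$.
\end{proof}

In the following summary, $\E$ is replaced by a tensor category.

\begin{Cor}\label{cor:morita}
Let $\C$ be a minimal left pretensor category, and let $\N\neq0$ be a left $\C$-module category. There are a finite tensor category $\E$ and nonzero algebras $A,B$ in $\E$ such that $\C\simeq\bi AA$ and, compatibly, $\N\simeq\bi AB$. The $\C$-module endofunctors of $\N$ form the monoidal category $(\bi BB)^{\mathrm{rev}}$, and $\CTR(\C)\simeq\CTR(\E)$ as monoidal categories.
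\end{Cor}
\begin{proof}
We first use the multitensor category $\E$ and the algebra $A$ from above. Let $a\in\M$ correspond to the regular $A$-module. By \eqref{eq:functors}, the forgetful functor $\M\to\E$ is $a'\ot-$ for some $a'\in\C$ with $Ja'=0$. By Proposition~\ref{prop:main}, the free--forgetful adjunction is given by morphisms
\[ S\to a'\ot a=A\qquad\text{and}\qquad a\ot a'\to I \]
in $\C$. The second is the coequalizer of $a\ot A\ot a'\rightrightarrows a\ot a'$.

These morphisms make $a'\ot-\colon\N\to\N_0$ right adjoint to $a\ot-$. This right adjoint is exact, and it is faithful because the counit is an epimorphism. By Beck's theorem, $\N$ is the category of $A$-modules in $\N_0$. The coequalizer shows that $Z\in\C$ acts as $(a'\ot Z\ot a)\ot_A-$. Writing $\N_0\simeq\E_B$, we obtain $\N\simeq\bi AB$ as a module category.

A $\C$-module endofunctor of $\N$ commutes with $S\ot-$, so it restricts to an $\E$-module endofunctor of $\N_0$. Conversely, an $\E$-module endofunctor of $\N_0$ acts on $A$-modules and commutes with tensoring over $A$. The two constructions are mutually inverse, since a $\C$-module functor commutes with $a'\ot-$. So these endofunctors form $(\bi BB)^{\mathrm{rev}}$.

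For $\N=\M$, we conclude that each of $\C$ and $\E^{\mathrm{rev}}$ is the category of module endofunctors of $\M$ over the other. As in \cite{EO}, both centers are then the category of $\C$-$\E$-bimodule endofunctors of $\M$. This gives $\CTR(\C)\simeq\CTR(\E)$; the order of the tensor product is immaterial because centers are braided.

The multitensor category $\E$ is indecomposable. Otherwise $\C\simeq\bi AA$ would be a product of two nonzero monoidal categories, and would have a proper nonzero normal ideal. So $\E$ is the category of bimodules over an algebra $A_0$ in a finite tensor category $\E'$, with $\CTR(\E)\simeq\CTR(\E')$. Algebras in $\E$ are algebras in $\E'$ with a morphism from $A_0$, and their bimodules in $\E$ and in $\E'$ are the same. We may therefore replace $\E$ by $\E'$.
\end{proof}

\subsection{Nilpotent and idempotent ideals}

Now $\C$ is an arbitrary left pretensor category.

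\begin{Prop}\label{prop:nil}
Let $N$ be a nilpotent normal ideal. If the projective objects of $\M_N$ have right duals, then so do those of $\C$.
\end{Prop}
\begin{proof}
Let $Q\in\C$ be projective. The functor $G=\homl(Q,-)$ is exact because $Q\ot-$ preserves projectives. We must show that
\[ \theta_X\colon G(I)\ot X\to G(X) \]
is invertible for all $X$.

By adjunction, $G$ preserves $\M_N$, and there it is right adjoint to $Q/QN\ot-$. By hypothesis, $G(I/N)\ot X\to G(X)$ is thus invertible for $X\in\M_N$. Since $G(I)\to G(I/N)$ is an epimorphism, $\theta_X$ is an epimorphism for these $X$. All simple objects lie in $\M_N$, because $N$ is nilpotent. By induction on length, $\theta_X$ is an epimorphism for all $X$.

For $X=N$ this says that $G(I)N=G(N)$ inside $G(I)$. Hence $\theta_{I/N}$ is invertible, and so is $\theta_X$ for all $X\in\M_N$. Since $G(I)\ot-$ is right exact and $G$ is exact, a second induction on length finishes the proof.
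\end{proof}

\begin{Prop}\label{prop:corner}
Let $N$ be a minimal nonzero normal ideal, and suppose $N^2=N$. Then the Serre quotient of $\C$ by $\{X\mid NX=0\}$ is a minimal left pretensor category.
\end{Prop}
\begin{proof}
Let $\mathcal P$ be the class of projectives $Q$ with $NQ=Q$. By normality they also satisfy $QN=Q$. If $X=NX$, then the projective cover of $X$ lies in $\mathcal P$. Since $N^2=N$, it follows that $\Hom(\mathcal P,X)=0$ if and only if $NX=0$.

So the Serre quotient is equivalent to the full subcategory $\C'$ of cokernels of morphisms in $\mathcal P$. The inclusion of $\C'$ has a right adjoint $c$, and the kernel and cokernel of $cX\to X$ are annihilated by $N$ on the left. The class $\mathcal P$, and hence $\C'$, is closed under the tensor product.

\emph{The object $U=cI$ is a unit.} Let $Q\in\mathcal P$. The exact functor $Q\ot-$ kills every $X$ with $NX=0$, because $Q=QN$. So $Q\ot U\to Q$ is invertible. On the other side we have epimorphisms
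\[ U\ot Q\to N\ot Q\to Q. \]
The kernel of the first is a quotient of $\ker(U\to I)\ot Q$, so $N$ annihilates it on the left. The same holds for the kernel of the second, because the two morphisms $N\ot N\to N$ induced by $N\to I$ agree. So the kernel $V$ of the composite satisfies $NV=N^2V=0$. But $V$ is a summand of $U\ot Q$, so $V=NV=0$. By right exactness, $U$ is a unit for $\C'$.

\emph{Projectives have left duals.} The projectives of $\C'$ are the objects $Q\in\mathcal P$. Since $Q=QN$, we have $I/N\ot Q^*=\homr(Q,I/N)=0$. So $Q^*\ot-$ preserves $\mathcal P$, and $Q^*\ot U\in\C'$. The morphism $Q^*\ot U\ot Q\cong Q^*\ot Q\to I$ lifts uniquely to $U$. This lift and $\db\ot U$ make $Q^*\ot U$ a left dual of $Q$ in $\C'$; the triangle identities are those in $\C$, up to the unit isomorphisms.

\emph{The category $\C'$ is minimal.} Its ideals are the objects $c\fa$, where $\fa\subseteq I$ and $\fa=N\fa$. For such $\fa$ we have $\fa\subseteq N$, and $\fa=\fa N$ by normality of $N$. Suppose $c\fa$ is normal in $\C'$. For $Q\in\mathcal P$, the image of $\fa Q$ in $Q/Q\fa$ is then annihilated by $N$ on the left. It vanishes because $\fa=N\fa$. So $\fa Q\subseteq Q\fa$. Since $NP$ is a quotient of an object of $\mathcal P$, we obtain
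\[ \fa P=\fa(NP)\subseteq(NP)\fa\subseteq P\fa. \]
Thus $\fa$ is normal in $\C$, and $\fa=0$ or $\fa=N$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Boh} G. B\"ohm, \emph{Hopf algebroids}, Handbook of Algebra, vol.~6, Elsevier, 2009, 173--235.

\bibitem{BLV} A. Brugui\`eres, S. Lack and A. Virelizier, \emph{Hopf monads on monoidal categories}, Adv. Math. 227 (2011), 745--800.

\bibitem{CHR} F. Calder\'on, S. Higuera and A. Rubiano, \emph{A Larson--Sweedler theorem for Hopf monads}, arXiv:2612.47380.

\bibitem{CSZ} K. Coulembier, M. Stroi\'nski and T. Zorman, \emph{Simple algebras and exact module categories}, arXiv:2501.06629.

\bibitem{DS} T. D. D\'ecoppet and M. Stroi\'nski, \emph{Finite pre-tensor categories that are Morita equivalent to finite tensor categories}, arXiv:2604.10753.

\bibitem{EGNO} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, \emph{Tensor categories}, Math. Surveys Monogr. 205, Amer. Math. Soc., 2015.

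\bibitem{EO} P. Etingof and V. Ostrik, \emph{Finite tensor categories}, Mosc. Math. J. 4 (2004), 627--654.

\bibitem{KMMZ} T. Kildetoft, M. Mackaay, V. Mazorchuk and J. Zimmermann, \emph{Simple transitive $2$-representations of small quotients of Soergel bimodules}, Trans. Amer. Math. Soc. 371 (2019), 5551--5590.

\bibitem{LS} R. G. Larson and M. E. Sweedler, \emph{An associative orthogonal bilinear form for Hopf algebras}, Amer. J. Math. 91 (1969), 75--94.

\bibitem{Mar} W. S. Martindale III, \emph{Prime rings satisfying a generalized polynomial identity}, J. Algebra 12 (1969), 576--584.

\bibitem{MR} J. C. McConnell and J. C. Robson, \emph{Noncommutative Noetherian rings}, Grad. Stud. Math. 30, Amer. Math. Soc., 2001.

\bibitem{NZ} W. D. Nichols and M. B. Zoeller, \emph{A Hopf algebra freeness theorem}, Amer. J. Math. 111 (1989), 381--385.

\bibitem{Sch00} P. Schauenburg, \emph{Duals and doubles of quantum groupoids ($\times_R$-Hopf algebras)}, Contemp. Math. 267 (2000), 273--299.

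\bibitem{Sch17} P. Schauenburg, \emph{The dual and the double of a Hopf algebroid are Hopf algebroids}, Appl. Categ. Structures 25 (2017), 147--154; arXiv:1504.05057.

\bibitem{SS} T. Shibata and K. Shimizu, \emph{Nakayama functors for coalgebras and their applications to Frobenius tensor categories}, Adv. Math. 419 (2023), 108960.

\bibitem{Sk} S. Skryabin, \emph{Projectivity and freeness over comodule algebras}, Trans. Amer. Math. Soc. 359 (2007), 2597--2623.

\bibitem{Tak} M. Takeuchi, \emph{Groups of algebras over $A\otimes\overline A$}, J. Math. Soc. Japan 29 (1977), 459--492.

\end{thebibliography}
\end{document}
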